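\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}

\newtheorem*{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{theo}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title{Uniform enlargement of product spaces:\\ a short proof of the Barthe--Huou theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barthe and Huou characterized the isoperimetric inequalities that pass from a metric probability space to all its powers, with the supremum distance, at the cost of a bounded factor. We give a short and self-contained proof of their theorem. It removes one hypothesis, improves the constants, and determines the infinite dimensional isoperimetric profile within a factor $2$.
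\end{abstract}

\section{Introduction}

All spaces $(X,d,\mu)$ in this note are separable metric spaces carrying a Borel probability measure. The boundary measure of a Borel set $A\subset X$ is
$$\mu^+(A)=\liminf_{r\to0^+}\frac{\mu(A_r)-\mu(A)}{r},\qquad\text{where } A_r=\{x\in X\mid d(x,A)<r\},$$
and the isoperimetric profile of the space is
$$I_\mu(t)=\inf\big\{\mu^+(A)\mid \mu(A)\in\{t,1-t\}\big\},\qquad t\in[0,1].$$
This function vanishes at $0$ and $1$. It is \emph{symmetric}, by which we always mean invariant under $t\mapsto 1-t$. On a product we use the maximum of the distances of the factors, so that $(A\times B)_r=A_r\times B_r$. Cylinders show that $I_{\mu^n}$ is non-increasing in $n$, and the best isoperimetric inequality common to all powers of $X$ is given by
$$I_{\mu^\infty}:=\inf_{n\ge1}I_{\mu^n}\le I_\mu .$$

Bobkov \cite{B96,B97} found conditions under which $I_{\mu^\infty}=I_\mu$, and further ones were given by Barthe \cite{Ba04}. Barthe and Huou \cite{BH} then answered the same question up to constants. Under two regularity hypotheses, they proved that $I_{\mu^\infty}$ is comparable to $I_\mu$ if and only if $I_\mu(t)/(t\log(1/t))$ is comparable to a non-decreasing function.

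For sufficiency, they approximate the profile by a supremum of multiples of the functions $t-t^{1/a}$. Each of these is converted into a functional inequality of Beckner type, which is tensorized by a theorem of Lata\l a and Oleszkiewicz \cite{LO}. Bobkov's theorem is quoted separately for the case where no factor is lost. For necessity, they establish in turn continuity, positivity, a linear lower bound and several monotonicity properties of $I_{\mu^\infty}$, and the final constant depends on the space. We know of no other proof.

Our aim is to derive both directions from the two functions
$$J_1(t)=t\log\frac1t,\qquad J_2(t)=J_1(1-t).$$
For sufficiency we keep from \cite{BH} the idea of using a family of minorants, but we take the functions $\min(\alpha J_1,\beta J_2)$. The hypothesis says directly that they lie below the profile, so no approximation is needed. They are not symmetric, but Bobkov's convexity method applies to them and they tensorize with no loss. For necessity, a maximum principle bounds $I_{\mu^\infty}$ from above by functions $\alpha J_1+\beta J_2$.

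Section 2 deals with exact tensorization. Section 3 states the theorem of Barthe and Huou, in a stronger form, and proves it. Beyond textbook real analysis, everything we use is proved here.

\smallskip
We end with the facts about $J_1$ and $J_2$ that will be needed. Both are continuous and concave on $[0,1]$, and vanish at $0$ and $1$. Moreover
\begin{gather}
J_1(ab)=aJ_1(b)+bJ_1(a)\qquad\text{for } a,b\in[0,1],\label{eq:leibniz}\\
J_2/J_1\ \text{ is increasing on }(0,1).\label{eq:ratio}
\end{gather}
Indeed $J_2(t)/J_1(t)=h(t)/h(1-t)$, where $h(t)=-\frac1t\log(1-t)=\sum_{k\ge0}\frac{t^k}{k+1}$ is increasing.

\section{Exact inequalities}

We first recall a classical description of one-dimensional profiles, see \cite{B96,BoH}. It serves only to build the log-concave model in Theorem~\ref{th:dir}.

\begin{prop}\label{prop:line}
Let $G:[0,1]\to\R^+$ be concave, symmetric, positive on $(0,1)$, with $G(0)=0$. Then $G=I_\nu$ for some even log-concave probability measure $\nu$ on $\R$.
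\end{prop}

\begin{proof}
Let $F:U\to(0,1)$ be the inverse of $p\mapsto\int_{1/2}^p dt/G(t)$. It is the distribution function of an even measure $\nu$ on the open interval $U$, with density $F'=G(F)$. This density is log-concave, since $(\log F')'=G'(F)$ is non-increasing. Half-lines give $I_\nu\le G$.

If $\nu^+(A)<\infty$, then $A$ and its closure have the same measure and the same neighbourhoods, so we may take $A$ closed. Let $(a_k,b_k)$ be the components of $U\setminus A$. As $G(t)/t$ is non-increasing, $G$ is countably subadditive. Together with Fatou's lemma and symmetry, this gives
\[
\nu^+(A)\ge\sum_k\big[G(F(a_k))+G(1-F(b_k))\big]\ge\sum_k G\big(F(b_k)-F(a_k)\big)\ge G(\nu(A)).\qedhere
\]
\end{proof}

\begin{defi}
A function $\Psi:[0,1]\to\R^+$ is \emph{admissible} if it is continuous and concave, vanishes at $0$ and $1$, and if on $(0,1)$ the ratio $\Psi/J_1$ is non-decreasing and the ratio $\Psi/J_2$ is non-increasing.
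\end{defi}

By \eqref{eq:ratio}, $J_1$ and $J_2$ are admissible. Admissibility is preserved by non-negative multiples, sums, minima, and the reflection $\Psi\mapsto\Psi(1-\cdot)$. An admissible function satisfies
\begin{equation}\label{eq:two}
\Psi(ab)\le a\Psi(b)+b\Psi(a),\qquad a,b\in[0,1].
\end{equation}
For $a,b\in(0,1)$, multiply \eqref{eq:leibniz} by $\Psi(ab)/J_1(ab)$ and use the monotonicity of $\Psi/J_1$. The other cases are trivial.

The inequality of the next lemma, its reduction to \eqref{eq:two} for concave functions, and its use for tensorization are due to Bobkov \cite{B96,B97}; see also \cite[Section 2]{BH}. We write the arguments so that they involve neither symmetry nor gradients.

\begin{lem}\label{lem:bobkov}
If $\Psi$ is admissible, then every random variable $Z$ with values in $[0,1]$ satisfies
$$\Psi(\E Z)\le\E\Psi(Z)+\int_0^1\Psi\big(\PP(Z>t)\big)\,dt .$$
\end{lem}

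\begin{proof}
Approximating $Z$ by $\lfloor kZ\rfloor/k$, we may assume that it takes its values in a finite set. The laws on this set with a given mean form a polytope, the section of a simplex by a hyperplane, and its vertices have at most two atoms. The right-hand side is a concave function of the law, so it is minimal at a vertex. It is therefore enough to treat a variable equal to $u$ with probability $1-\lambda$ and to $v$ with probability $\lambda$, where $0\le u\le v\le1$ and $0<\lambda<1$. The claim becomes
$$\Psi\big((1-\lambda)u+\lambda v\big)\le(1-\lambda)\Psi(u)+\lambda\Psi(v)+(v-u)\Psi(\lambda).$$
Fix $\lambda$ and the mean. Then $(u,v)$ ranges over a segment whose ends lie on the sides of the triangle $\{0\le u\le v\le1\}$, and the right-hand side is concave along it. So we only need to check the three sides. For $u=v$ there is equality. For $u=0$ the claim is \eqref{eq:two}. For $v=1$ it is \eqref{eq:two} for $\Psi(1-\cdot)$, with $a=1-\lambda$ and $b=1-u$.
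\end{proof}

\begin{theo}\label{th:exact}
Let $\Psi$ be admissible and Lipschitz. If $\mu^+(A)\ge\Psi(\mu(A))$ for all Borel sets $A\subset X$, then $(\mu^n)^+(A)\ge\Psi(\mu^n(A))$ for all $n\ge1$ and all Borel sets $A\subset X^n$.
\end{theo}

\begin{proof}
By induction, it suffices to show that if $(X,\mu)$ and $(Y,\nu)$ satisfy the inequality, then so does their product. Let $L$ be a Lipschitz constant of $\Psi$. Fix $r>0$ and put $\rho=r/(1+Lr)$, so that $L\rho<1$.

We first integrate the hypothesis. For a Borel set $B\subset X$, the function $v(s)=\mu(B_s)$ is non-decreasing. Since $(B_s)_h\subset B_{s+h}$, we have $v'(s)\ge\mu^+(B_s)\ge\Psi(v(s))$ almost everywhere. Hence $\delta=\mu(B_r)-\mu(B)$ satisfies $\delta\ge\int_0^r\Psi(v(s))\,ds\ge r\big(\Psi(\mu(B))-L\delta\big)$, that is,
\begin{equation}\label{eq:integrated}
\mu(B_r)\ge\mu(B)+\rho\,\Psi(\mu(B)).
\end{equation}
The same holds for $\nu$.

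Let $A\subset X\times Y$ be a Borel set, with sections $A^y\subset X$. Set
$$f(y)=\mu(A^y),\qquad f_r(y)=\sup_{d(y,z)<r}f(z)\ge f(y).$$
If $d(y,z)<r$, then $(A_r)^y$ contains $(A^z)_r$. Apply \eqref{eq:integrated} to $A^z$ and let $f(z)$ tend to $f_r(y)$. We get
$$\mu\big((A_r)^y\big)\ge f_r(y)+\rho\,\Psi(f_r(y))\ge f(y)+\rho\,\Psi(f(y))+(1-L\rho)\big(f_r(y)-f(y)\big).$$
Next, $\{f_r>t\}$ is the open set $\{f>t\}_r$. So $f_r$ is measurable, and \eqref{eq:integrated} for $\nu$ gives
$$\int(f_r-f)\,d\nu\ge\rho\int_0^1\Psi\big(\nu(f>t)\big)\,dt .$$
Let $p=(\mu\otimes\nu)(A)=\int f\,d\nu$. The last two estimates and Lemma~\ref{lem:bobkov} yield
$$(\mu\otimes\nu)(A_r)-p\ge\rho(1-L\rho)\left(\int\Psi(f)\,d\nu+\int_0^1\Psi\big(\nu(f>t)\big)\,dt\right)\ge\frac{r\,\Psi(p)}{(1+Lr)^2}.$$
Divide by $r$ and let $r\to0$.
\end{proof}

\section{Inequalities up to a factor}

As in \cite{BH}, a non-negative function $g$ is called \emph{essentially non-decreasing with constant $D\ge1$} if $g(s)\le Dg(t)$ whenever $s\le t$. Equivalently, $g$ is within a factor $D$ of a non-decreasing function.

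For $t\in(0,1)$, $s\in[0,1]$ and a symmetric function $J:[0,1]\to\R^+$, define
$$W_t(s)=\frac{J_1(s)}{J_1(t)}+\frac{J_2(s)}{J_2(t)},\qquad \widehat J(s)=\inf_{0<t<1}J(t)\,W_t(s).$$
Each $W_t$ is admissible, $W_t(t)=2$ and $W_{1-t}(1-s)=W_t(s)$. Consequently
\begin{equation}\label{eq:hat}
\widehat J\text{ is concave and symmetric},\quad \widehat J(0)=0,\quad \widehat J\le2J,\quad \widehat J/J_1\text{ is non-decreasing}.
\end{equation}

Here is the direct part of the main theorem.

\begin{theo}\label{th:dir}
Let $J:[0,1]\to\R^+$ be symmetric with $J(0)=0$, and suppose that $J/J_1$ is essentially non-decreasing on $(0,1)$ with constant $D$. Then every space $(X,d,\mu)$ satisfies
$$I_\mu\ge J\ \Longrightarrow\ I_{\mu^\infty}\ge J/D .$$
If $J$ is not identically zero, there is also an even log-concave probability measure $\nu$ on $\R$ with
$$J/D\le I_{\nu^\infty}=I_\nu\le2J .$$
\end{theo}

\begin{rem}
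This contains \cite[Theorem 4]{BH}, where $J\not\equiv0$ is implicit in the second assertion. The factor lost there is $2(D/\log2)^2$ in general, $2D$ when $J$ is concave, and $1$ when $J$ is concave and $D=1$. That statement also assumes an additivity property of gradients on products, called $(\mathcal H)$, which we do not need.
\end{rem}

For the converse we keep the hypothesis $(\mathcal R)$ of \cite{BH}. It asks that $I_\mu$ be finite on $(0,1)$, and that for all $n\ge1$, $t\in(0,1)$ and $\varepsilon>0$ some Borel set $A\subset X^n$ satisfy
$$\mu^n(A)=t,\qquad \lim_{r\to0^+}\frac{\mu^n(A_r)-t}{r}\ \text{ exists and is at most }\ I_{\mu^n}(t)+\varepsilon .$$
The next statement is \cite[Theorem 5]{BH}, now with a universal constant.

\begin{theo}\label{th:rev}
Under $(\mathcal R)$, the ratio $I_{\mu^\infty}/J_1$ is continuous on $(0,1)$ and essentially non-decreasing with constant $2$. More precisely,
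$$I_{\mu^\infty}(s)\le I_{\mu^\infty}(t)\,W_t(s)\qquad\text{for all } s\in[0,1],\ t\in(0,1).$$
\end{theo}

The characterization \cite[Corollary 2]{BH} follows, together with a formula for $I_{\mu^\infty}$ up to a factor $2$.

\begin{cor}
Under $(\mathcal R)$, one has $\frac12\widehat{I_\mu}\le I_{\mu^\infty}\le\widehat{I_\mu}$, and the following properties are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $I_\mu/J_1$ is essentially non-decreasing on $(0,1)$, with some constant $C$;
\item $I_\mu/K\le I_{\mu^\infty}\le I_\mu$ on $[0,1]$, for some $K\ge1$.
\end{enumerate}
The best constants satisfy $C/2\le K\le C$.
\end{cor}

\begin{proof}
The bound $I_{\mu^\infty}\le\widehat{I_\mu}$ comes from Theorem~\ref{th:rev} and $I_{\mu^\infty}\le I_\mu$. By \eqref{eq:hat}, Theorem~\ref{th:dir} applies to $J=\frac12\widehat{I_\mu}$ with $D=1$, which gives the lower bound. If (i) holds, Theorem~\ref{th:dir} with $J=I_\mu$ gives (ii) with $K=C$. If (ii) holds, Theorem~\ref{th:rev} gives (i) with $C=2K$.
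\end{proof}

\subsection{Proof of Theorem~\ref{th:dir}}

Fix $s\in(0,1)$ and consider the admissible function
$$T_s=\min\left(\frac{J_1}{J_1(s)},\frac{J_2}{J_2(s)}\right),\qquad\text{for which } T_s(s)=1.$$
By \eqref{eq:ratio}, it equals $J_2/J_2(s)$ on $[0,s]$ and $J_1/J_1(s)$ on $[s,1]$. In particular it is Lipschitz. Apply the hypothesis on $J/J_1$ to the pair $s\le t$ when $t\ge s$, and to the pair $1-s\le1-t$ when $t\le s$. Since $J$ is symmetric, we obtain
\begin{equation}\label{eq:minorant}
J(t)\ge\frac{J(s)}{D}\,T_s(t),\qquad t\in[0,1].
\end{equation}
If $I_\mu\ge J$, Theorem~\ref{th:exact} therefore applies to $\Psi=J(s)T_s/D$. It shows that every Borel set $A\subset X^n$ of measure $s$ has $(\mu^n)^+(A)\ge J(s)/D$. As $s$ is arbitrary and $J$ is symmetric, $I_{\mu^\infty}\ge J/D$.

Now let $J\not\equiv0$. Then $J>0$ on $(0,1)$ by \eqref{eq:minorant}. Since $W_t(s)\ge1/T_s(t)$ for $s,t\in(0,1)$, \eqref{eq:minorant} also gives $\widehat J\ge J/D$. By \eqref{eq:hat} and Proposition~\ref{prop:line}, there is an even log-concave measure $\nu$ with $I_\nu=\widehat J\le2J$. The first assertion, applied to $\widehat J$ with constant $1$, gives $I_{\nu^\infty}=I_\nu$. \qed

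\subsection{Proof of Theorem~\ref{th:rev}}

We use three properties of $I_{\mu^\infty}$: it is symmetric, it satisfies \eqref{eq:two}, and it is bounded. The second one is Bobkov's observation \cite{B97}, see \cite[Lemma 8]{BH}. Boundedness near one point is an assumption in \cite[Proposition 3]{BH}. We deduce it from $(\mathcal R)$ by Baire's theorem, a step which can be skipped whenever $I_\mu$ is known to be bounded on some interval. The use of powers to propagate the bound is an argument of Bobkov and Houdr\'e, also found in \cite{BH}.

\begin{lem}\label{lem:basic}
Under $(\mathcal R)$, the function $I=I_{\mu^\infty}$ is bounded and satisfies
\begin{equation}\label{eq:twoI}
I(ab)\le aI(b)+bI(a),\qquad a,b\in[0,1].
\end{equation}
\end{lem}

\begin{proof}
Only $a,b\in(0,1)$ matter in \eqref{eq:twoI}. Given $\varepsilon>0$, $(\mathcal R)$ provides sets $A\subset X^m$ and $B\subset X^n$, of measures $a$ and $b$, with
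$$\mu^m(A_r)\le a+r(I(a)+\varepsilon),\qquad \mu^n(B_r)\le b+r(I(b)+\varepsilon)$$
for all small $r$. Multiplying these bounds and using $(A\times B)_r=A_r\times B_r$ proves \eqref{eq:twoI}.

For an integer $M\ge1$, let $E_M$ be the set of $t\in[0,1]$ for which some Borel set $A\subset X$ has $\mu(A)=t$ and $\mu(A_r)\le t+Mr$ for all $r\in(0,1]$. Then $I\le M$ on $E_M$, and by $(\mathcal R)$ these sets cover $[0,1]$. We check that they are closed. Let $t_k\in E_M$ tend to $t$, with corresponding sets $A^{(k)}$. As $X$ is separable, we may assume after extraction that the functions $\min(1,d(\cdot,A^{(k)}))$ converge pointwise to a $1$-Lipschitz function $g$. The set $A=\{g=0\}$ satisfies
$$\limsup_k A^{(k)}\subset A,\qquad A_r\subset\{g<r\}\subset\liminf_k\,(A^{(k)})_r\quad(0<r\le1).$$
Fatou's lemma gives $t\le\mu(A)\le\mu(A_r)\le t+Mr$. Letting $r\to0$ shows that $\mu(A)=t$, so $t\in E_M$. By Baire's theorem, $I$ is bounded on some interval $[a,b]$ with $0<a<b<1$.

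By \eqref{eq:twoI}, $I(s^k)\le ks^{k-1}I(s)$. As $\sup_k kb^{k-1}<\infty$, $I$ is bounded on $\bigcup_k[a^k,b^k]$. Consecutive intervals overlap for large $k$, so this union contains some $(0,\eta]$. By symmetry $I$ is bounded on $[1-\eta,1]$, hence on $[(1-\eta)^k,1]$ for each $k$. It remains to choose $k$ with $(1-\eta)^k\le\eta$.
\end{proof}

Theorem~\ref{th:rev} now follows from a maximum principle.

\begin{prop}\label{prop:max}
Let $I:[0,1]\to\R^+$ be bounded and symmetric, and satisfy \eqref{eq:twoI}. Then $I\le I(t)W_t$ for every $t\in(0,1)$. Moreover $I$ is continuous, and $I/J_1$ is essentially non-decreasing on $(0,1)$ with constant $2$.
\end{prop}

\begin{proof}
Put $\Delta_t=I-I(t)W_t$, and let $u\in[0,1]$. By concavity $J_2(tu)\ge tJ_2(u)$. With \eqref{eq:leibniz}, this gives $W_t(tu)\ge tW_t(u)+u$. On the other hand $I(tu)\le tI(u)+uI(t)$. Hence
$$\Delta_t(tu)\le t\,\Delta_t(u).$$
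Thus the finite number $S=\sup\Delta_t$ satisfies $\Delta_t\le tS$ on $[0,t]$. Since $\Delta_t(s)=\Delta_{1-t}(1-s)$, the same argument for $1-t$ gives $\Delta_t\le(1-t)S$ on $[t,1]$. So $S\le\max\big(tS,(1-t)S\big)$, which forces $S\le0$. This is the first claim.

For $0<s\le t<1$, \eqref{eq:ratio} gives $W_t(s)\le2J_1(s)/J_1(t)$, and therefore
$$\frac{I(s)}{J_1(s)}\le2\,\frac{I(t)}{J_1(t)}.$$

Finally, $0\le I\le I(\frac12)W_{1/2}$ shows that $I$ vanishes and is continuous at $0$ and $1$. For $0<s<t<1$, \eqref{eq:twoI} and symmetry give
$$I(s)\le I(t)+I\Big(\frac st\Big),\qquad I(t)\le I(s)+I\Big(\frac{1-t}{1-s}\Big).$$
Continuity on $(0,1)$ thus follows from continuity at $1$.
\end{proof}

\begin{rem}
For $t=\frac12$, the relation $I(tu)\le tI(u)+uI(t)$ is the functional equation of the Takagi function, turned into an inequality. That function gives the edge boundary of lexicographic subsets of the discrete cube, and upper bounds of order $s\log(1/s)$ for it are known; see Lev \cite{Lev}. Proposition~\ref{prop:max} can be viewed as a bound of this kind for an arbitrary bias $t$.
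\end{rem}

\end{document}
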